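\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}

\title{Birational Maps between Complex Hyperbolic Manifolds with Cusps}
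\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine in which dimensions the birational maps between finite-volume complex hyperbolic manifolds with smooth toroidal compactification are isometries. In dimension $n\ge 4$ all of them are, so the function field determines the lattice. For $n\ge 3$ the boundary divisor can be read off from the second Chern class, so a projective manifold is a toroidal compactification of a ball quotient in at most one way. Both bounds are optimal: we construct a neat quotient of $\B^3$ with a birational self-map that sends a hypersurface to a cusp. The canonical bundle of its compactification is not ample, which answers a question of G. and L. Di Cerbo. Finally, for $n\ge 1100$ we show that birational maps are isometries for all torsion-free lattices, with no condition on the cusps. Arithmeticity is never assumed.
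\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the quotient of a bounded symmetric domain by a lattice $\Gamma$. Then $X$ is a quasi-projective variety, and a classical problem about automorphic functions is to decide whether the field $\C(X)$ remembers the locally symmetric structure. If $X$ is a compact manifold, it contains no rational curve and the answer is easily seen to be yes. If $X$ has cusps, a birational map can exchange a hypersurface of $X$ with a divisor at infinity. Excluding this requires some hyperbolicity of a compactification; see \cite{Fre} for Hilbert modular varieties of high level and \cite{Wei} for Siegel modular varieties of high genus.

We study this problem for a complex hyperbolic manifold, by which we mean a quotient $X=\Gamma\backslash\B^n$ by a torsion-free lattice $\Gamma\subset\PU(n,1)$ with $n\ge2$. We write $\Xb$ for its toroidal compactification and $D=\Xb\setminus X$ for the boundary. If $\Gamma$ is neat, or more generally if its parabolic elements are unipotent, then $\Xb$ has no orbifold points and is a projective manifold (see \S\ref{toroidal}).

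In dimension two the answer is negative. Hirzebruch \cite{Hir} found infinitely many pairwise birational complex hyperbolic surfaces. Di Cerbo and Stover \cite{DS} then produced arbitrarily large families of non-isomorphic neat quotients of $\B^2$ whose compactifications are isomorphic. In higher dimensions, G. and L. Di Cerbo \cite[\S2.1]{DD} proved that $X$ determines the pair $(\Xb,D)$, and pointed out that different manifolds might still have the same compactification. Our first theorem rules this out, even birationally, from dimension four on.

\begin{mainthm}\label{A}
Let $X$ and $X'$ be complex hyperbolic manifolds of dimension $n\ge4$ whose toroidal compactifications have no orbifold points. Then every birational map $X\dashrightarrow X'$ is an isomorphism, and hence an isometry.
\end{mainthm}

Theorem \ref{A} rests on an intrinsic description of the boundary, which already holds in dimension three.

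\begin{mainthm}\label{Bd}
Let $X$ be a complex hyperbolic manifold of dimension $n\ge3$ such that $\Xb$ has no orbifold points. Then $D$ is the union of the irreducible surfaces $S\subset\Xb$ with
$$c_2(\Xb)\cdot S=0.$$
Consequently, if $X'$ is another such manifold, every isomorphism $\Xb\to\Xb'$ restricts to an isometry $X\to X'$.
\end{mainthm}

By \cite{DS}, Theorem \ref{Bd} is false for $n=2$. The bound in Theorem \ref{A} is optimal as well.

\begin{mainthm}\label{Ex}
There is a neat arithmetic lattice $\Gamma\subset\PU(3,1)$ such that $X=\Gamma\backslash\B^3$ has a birational self-map which is not an automorphism. The threefold $\Xb$ contains a rational curve $C$ with $K_{\Xb}\cdot C=0$. In particular, $K_{\Xb}$ is not ample.
\end{mainthm}

The introduction of \cite{DD} asks whether a smooth toroidal compactification of dimension at least three can have a non-ample canonical bundle. Bakker and Tsimerman \cite{BT} showed that this cannot happen for $n\ge6$. Theorem \ref{Ex} shows that it does happen for $n=3$.

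When $\Xb$ has orbifold points, its singularities need not be canonical, and the proof of Theorem \ref{A} breaks down. A different argument covers these manifolds in large dimension. We have not tried to optimize the constant.

\begin{mainthm}\label{Large}
Every birational map between complex hyperbolic manifolds of dimension $n\ge1100$ is an isometry.
\end{mainthm}

An isomorphism between ball quotients lifts to an element of $\PU(n,1)$, so these theorems can be restated in terms of automorphic functions.

\begin{maincor}\label{Field}
Let $X=\Gamma\backslash\B^n$ and $X'=\Gamma'\backslash\B^n$ be as in Theorem \ref{A} or Theorem \ref{Large}. The fields $\C(X)$ and $\C(X')$ are isomorphic over $\C$ if and only if $\Gamma$ and $\Gamma'$ are conjugate in $\PU(n,1)$. The automorphism group of $\C(X)$ over $\C$ is $N(\Gamma)/\Gamma$, where $N(\Gamma)$ is the normalizer of $\Gamma$.
\end{maincor}

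The closest earlier results concern positivity on compactifications without orbifold points. The bundle $K_{\Xb}$ is nef for $n\ge3$ by \cite{DD}, and no rational curve has canonical degree zero for $n\ge4$ by \cite{BT}. We use both facts, and recall their proof in Lemma \ref{rational}. Cadorel \cite{Cad} proved that the subvarieties of dimension at least six which meet $X$ are of general type. Together with the argument at the end of \S\ref{sechyp}, his theorem would give Theorem \ref{A} for $n\ge7$. It does not reach the optimal range. The existence of two different locally symmetric structures on one variety was studied by Hunt and Weintraub \cite{HW}, whose Janus-like varieties are quotients of both the ball and the Siegel space. In Theorem \ref{Ex} both structures are complex hyperbolic and torsion-free.

Our proof of Theorem \ref{Bd} starts from Hirzebruch--Mumford proportionality \cite{Mum} for the logarithmic Chern classes. Adding the boundary changes $c_1$, but we observe that it does not change $c_2$. Thus $c_2(\Xb)$ is a positive multiple of $(K_{\Xb}+D)^2$, and it detects the contraction of $D$. For Theorem \ref{Ex} we use the Deligne--Mostow ball quotient of two triples of points on $\Proj^1$, of weights $1/6$ and $1/2$. Swapping the triples exchanges a mirror of order three with the cusp, and we show that the swap lifts to a neat cover.

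For Theorem \ref{Large} we prove that all hypersurfaces of $X$ are of general type, which is the strategy of Freitag and Weissauer for Siegel modular varieties \cite{Wei}. We multiply the Bergman volume form by a weight supported on the horoballs, of the kind introduced in \cite{BT} and applied to cotangent bundles in \cite{Mem}. The new difficulty is that the ramification at an orbifold point is unbounded. We show that a large ramification index forces a nearly equal order of vanishing of the Jacobian (Lemma \ref{arith}).

We do not know whether Theorem \ref{A} holds in the presence of orbifold points for $4\le n<1100$. Nor do we know whether two birational complex hyperbolic threefolds must be isomorphic by some other map.

\section*{Outline of the paper}
In \S\ref{back} we fix coordinates at the cusps and recall the compactifications. In \S\ref{secc2} we compute $c_2(\Xb)$ and obtain Theorem \ref{Bd}. Theorem \ref{A} is deduced in \S\ref{secbir}, and the threefold of Theorem \ref{Ex} is constructed in \S\ref{secex}. In \S\ref{sechyp} we study hypersurfaces and prove Theorem \ref{Large}.

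\section{Background}\label{back}

\subsection{Siegel domain}
A projective linear transformation identifies $\B^n\subset\Proj^n$ with
$$\Sn=\{(\zeta,z)\in\C^{n-1}\times\C \mid u>0\},\qquad u=\operatorname{Im}(z)-|\zeta|^2.$$
We scale the Bergman metric so that its K\"ahler form is $\omega=i\del\delb(-\log u)$. Its Ricci form is then $-(n+1)\omega$. By the Gauss equation, an $m$-dimensional complex submanifold $V$ satisfies
\begin{equation}\label{Ricci}
\operatorname{Ric}(\omega_{|V})\le-(m+1)\,\omega_{|V}.
\end{equation}

Let $c$ be a cusp of $X=\Gamma\backslash\B^n$. We move a parabolic fixed point representing $c$ to infinity. Its stabilizer $\Gamma_c$ then consists of Heisenberg isometries
\begin{equation}\label{Heis}
(\zeta,z)\longmapsto\big(A\zeta+\tau,\ z+t+i|\tau|^2+2i(A\zeta,\tau)\big),
\end{equation}
where $A\in \operatorname{U}(n-1)$, $\tau\in\C^{n-1}$ and $t\in\R$. These maps are affine and preserve $u$. The vertical translations $z\mapsto z+t$ in $\Gamma_c$ form an infinite cyclic group, and \emph{we always scale the coordinates so that it is generated by $z\mapsto z+1$}. The quotient $\Lambda_c=\Gamma_c/\Z$ acts faithfully on the variable $\zeta$ as a crystallographic group. In particular, each matrix $A$ that occurs preserves a lattice in $\C^{n-1}$.

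\subsection{Horoballs}
Put $H_c=\Gamma_c\backslash\{u>1/2\}$. We need the following version of Shimizu's lemma (see \cite{Par,BT}).

\begin{Lemma}\label{horoball}
The sets $H_c$ embed in $X$ with pairwise disjoint images.
\end{Lemma}

\begin{proof}
We must show that the horoballs at two distinct parabolic fixed points are disjoint. The generating vertical translations at these points preserve the complex geodesic joining them. In a suitable half-plane coordinate on this geodesic, they or their inverses act by $z\mapsto z+1$ and $z\mapsto z/(1-az)$ with $a>0$. The product has trace $2-a$ and has no fixed point, so $a\ge4$. The horoballs meet the imaginary axis in $\{\operatorname{Im}z>1/2\}$ and $\{\operatorname{Im}z<2/a\}$. They do not overlap on the geodesic joining their centers, so they are disjoint.
\end{proof}

\subsection{Toroidal compactification}\label{toroidal}
We refer to \cite{AMRT,Mok} and \cite[\S2]{BT} for the following facts. Put $q=e^{2\pi iz}$, so that
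$$u=-\frac{1}{2\pi}\log|q|-|\zeta|^2.$$
The toroidal compactification $\Xb$ is obtained at $c$ by adding the divisor $\{q=0\}$ to $\Z\backslash\{u>1/2\}$ and dividing by $\Lambda_c$. If $X$ is compact, we put $\Xb=X$ and $D=0$.

We say that $\Xb$ \emph{has no orbifold points} if every $\Lambda_c$ is torsion-free. In this case $\Xb$ is a projective manifold, and $(\zeta,q)$ are local coordinates along $D$. The components of $D$ are disjoint \'etale quotients of abelian varieties, so $D$ contains no rational curve. The line bundle
$$L=K_{\Xb}+D$$
is semi-ample. The associated morphism is an embedding on $X$ and contracts each component of $D$ to a point.

Every $\Gamma$ has a normal subgroup $\Gamma_1$ of finite index such that the compactification of $X_1=\Gamma_1\backslash\B^n$ has no orbifold points \cite{AMRT,Hum}. In general, therefore, $\Xb$ is the normal projective variety $(\Gamma/\Gamma_1)\backslash\Xb_1$.

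\section{Positivity of $c_2(\Xb)$}\label{secc2}

In this section and the next, $\Xb$ has no orbifold points. The first identity below is an instance of proportionality \cite{Mum}. We need it as an equality of cohomology classes and for non-arithmetic lattices, so we give a direct proof.

\begin{Lemma}\label{prop}
In $H^4(\Xb,\R)$ we have
$$c_2\big(T_{\Xb}(-\log D)\big)=\frac{n}{2(n+1)}L^2\qquad\text{and}\qquad L\cdot D=0.$$
\end{Lemma}

\begin{proof}
The bundle $\A=\C^{n+1}\otimes O(1)$ on $\B^n\subset\Proj^n$ and the Euler sequence
$$0\longrightarrow O\longrightarrow\A\longrightarrow T_{\B^n}\longrightarrow0$$
are $\PU(n,1)$-equivariant. The bundle $\End\A=\End(\C^{n+1})\otimes O$ carries an invariant flat connection $\nabla$. All of these descend to $X$.

At a cusp, write $x=(x_1,\dots,x_n)=(\zeta,z)$. Let $e_0,\dots,e_n$ be the standard basis of $\C^{n+1}$, and let $s=e_0+\sum x_je_j$ be the tautological section of $O(-1)$. Consider the frame of $\A$ given by
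$$\varepsilon_0=s\otimes s^{-1},\qquad\varepsilon_j=e_j\otimes s^{-1}\quad(1\le j\le n).$$
Here $\varepsilon_0$ spans $O$, and $\varepsilon_j$ maps to $\del/\del x_j$. An element \eqref{Heis} has the form $x\mapsto Bx+v$, and it acts on this frame by the constant matrix $\operatorname{diag}(1,B)$. Vertical translations act trivially. Hence these frames define an extension of $\A$ to $\Xb$. Since $\del/\del z=2\pi i\,q\,\del/\del q$, we get an exact sequence
\begin{equation}\label{Euler}
0\longrightarrow O_{\Xb}\longrightarrow\A\longrightarrow T_{\Xb}(-\log D)\longrightarrow0.
\end{equation}

Declaring the frames to be parallel defines a flat connection $\nabla_0$ on $\A$ over a neighborhood of $D$, with no pole along $D$. Thus $L=-c_1(\A)$ restricts to zero in $H^2(D,\R)$, which gives $L\cdot D=0$.

As $ds=\sum e_j\,dx_j$, the two connections on $\End\A$ differ, away from $D$, by
$$\Theta=\nabla-\nabla_0=\sum_{j=1}^n \operatorname{ad}(E_j)\,dx_j.$$
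Here $E_j$ sends $\varepsilon_0$ to $\varepsilon_j$ and kills the other vectors of the frame. The $E_j$ are constant and commute, so $d\Theta=0$ and $\Theta\wedge\Theta=0$. Choose a smooth function $\chi$ on $\Xb$ which vanishes near $D$ and equals $1$ outside a small neighborhood of $D$. Then $\nabla_0+\chi\Theta$ glues with $\nabla$ to a smooth connection on $\End\A$ over $\Xb$. Its curvature is $R=d\chi\wedge\Theta$, and $R\wedge R=0$. Therefore
$$0=\operatorname{ch}_2(\End\A)=n\,c_1(\A)^2-2(n+1)\,c_2(\A),$$
and the first identity follows from \eqref{Euler}.
\end{proof}

\begin{Proposition}\label{c2}
We have $c_2(\Xb)=\frac{n}{2(n+1)}L^2$ in $H^4(\Xb,\R)$. For an irreducible surface $S\subset\Xb$, the number $c_2(\Xb)\cdot S$ is zero if $S\subset D$ and is positive otherwise.
\end{Proposition}

\begin{proof}
Since $D$ is smooth, there is an exact sequence
$$0\longrightarrow T_{\Xb}(-\log D)\longrightarrow T_{\Xb}\longrightarrow O_D(D)\longrightarrow0.$$
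The total Chern class of $O_D(D)$ is $1+D$. Hence
$$c_2(\Xb)=c_2\big(T_{\Xb}(-\log D)\big)-L\cdot D,$$
and Lemma \ref{prop} gives the formula. If $S\subset D$, the morphism defined by $L$ contracts $S$, so $L^2\cdot S=0$. Otherwise this morphism is birational on $S$, so $L^2\cdot S>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bd}]
The components of $D$ are projective of dimension $n-1\ge2$, so they are covered by surfaces. The description of $D$ now follows from Proposition \ref{c2}. An isomorphism $\Xb\to\Xb'$ preserves $c_2$, so it maps $D$ onto $D'$ and $X$ onto $X'$. The resulting biholomorphism lifts to an automorphism of $\B^n$, and is therefore an isometry.
\end{proof}

\section{Rational curves and birational maps}\label{secbir}

To pass from Theorem \ref{Bd} to Theorem \ref{A}, we show that a birational map extends to the compactifications. The following bend-and-break argument comes from \cite{DD} and \cite{BT}.

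\begin{Lemma}\label{rational}
If $n\ge3$, every rational curve $C\subset\Xb$ satisfies $K_{\Xb}\cdot C\ge n-3$. In particular, $K_{\Xb}$ is nef.
\end{Lemma}

\begin{proof}
Suppose not. Among the rational curves with $K_{\Xb}\cdot C\le n-4$, choose one of least degree with respect to an ample class. The space of maps $\Proj^1\to\Xb$ has dimension at least $n-K_{\Xb}\cdot C\ge4$ at the normalization of $C$ \cite[II.1.2]{Kol}. So $C$ moves in a non-constant family of cycles with rational components, parametrized by a smooth projective curve $B$.

If a member of this family were reducible or non-reduced, each of its components would have smaller degree than $C$, and so would have canonical degree at least $n-3\ge0$. This would give $K_{\Xb}\cdot C\ge n-3$. Hence all members are integral, and the normalization of the family is a $\Proj^1$-bundle $S\to B$ \cite[II.2.8]{Kol}. It comes with a morphism $F\colon S\to\Xb$ whose image is a surface.

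No fiber is mapped into $D$. Since every holomorphic map $\C\to X$ is constant, each fiber meets $F^{-1}(D)$ in at least three points. After a finite base change, $F^{-1}(D)$ therefore contains two distinct sections $\sigma_1$ and $\sigma_2$. We have $(F^*L)^2>0$ and $F^*L\cdot\sigma_i=0$, so $\sigma_i^2<0$ by the Hodge index theorem. It follows that
$$(\sigma_1-\sigma_2)^2=\sigma_1^2+\sigma_2^2-2\,\sigma_1\cdot\sigma_2<0.$$
This is impossible, because $\sigma_1-\sigma_2$ is numerically a multiple of a fiber. The last assertion follows from the cone theorem \cite[Theorem 1.24]{KM}.
\end{proof}

\begin{Proposition}\label{extend}
Let $X$ and $X'$ have dimension $n\ge3$. Suppose that $\Xb$ and $\Xb'$ have no orbifold points and contain no rational curve of canonical degree zero. Then every birational map $\varphi\colon X\dashrightarrow X'$ is an isomorphism.
\end{Proposition}

\begin{proof}
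Choose a composition of blow-ups with smooth centers $p\colon Z\to\Xb$ such that $p'=\varphi\circ p\colon Z\to\Xb'$ is a morphism. Write
$$K_Z=p^*K_{\Xb}+E=p'^*K_{\Xb'}+E',$$
where $E$ and $E'$ are effective, and are exceptional for $p$ and $p'$ respectively. By Lemma \ref{rational}, the divisor $E-E'=p'^*K_{\Xb'}-p^*K_{\Xb}$ is $p$-nef. Also, $p_*(E'-E)$ is effective. The negativity lemma \cite[Lemma 3.39]{KM} gives $E'\ge E$. By symmetry $E=E'$, so $p^*K_{\Xb}=p'^*K_{\Xb'}$.

Let $R\subset Z$ be a rational curve contracted by $p$. Then $K_{\Xb'}\cdot p'_*R=0$, so by hypothesis $p'$ contracts $R$ too. The fibers of $p$ are connected by chains of rational curves, so $p'$ is constant on them. Thus $\varphi$ extends to a morphism $\Xb\to\Xb'$. The same holds for $\varphi^{-1}$, so the extension is an isomorphism. It maps $X$ onto $X'$ by Theorem \ref{Bd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
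For $n\ge4$, Lemma \ref{rational} shows that every rational curve has positive canonical degree. Hence Proposition \ref{extend} applies.
\end{proof}

\section{A counterexample in dimension three}\label{secex}

\subsection{Two triples of points}
Let $\Sigma=S_3\times S_3$. The variety $M=M_{0,6}/\Sigma$ parametrizes pairs $(A,B)$ of disjoint three-element subsets of $\Proj^1$ up to $\PGL_2(\C)$. It has the involution
$$\iota(A,B)=(B,A).$$
Let $U\subset M$ be the set of pairs with trivial stabilizer in $\PGL_2(\C)$. It is smooth, open and invariant under $\iota$. Its complement in $M$ has dimension at most one. Indeed, only five non-trivial M\"obius maps preserve $A=\{0,1,\infty\}$, and each of them preserves just a one-parameter family of sets $B$.

Allowing one pair of the six points to coincide enlarges $M$ to a normal variety on which $\iota$ still acts. This adds three irreducible divisors:
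\begin{itemize}
\item $E_\alpha$, where two points of $A$ coincide;
\item $E_\beta$, where a point of $A$ coincides with a point of $B$;
\item $E_\gamma$, where two points of $B$ coincide.
\end{itemize}
Let $\alpha,\beta,\gamma\in\pi_1(U)$ be meridians of these divisors. The involution induces an automorphism $\iota_*$ of $\pi_1(U)$, well defined up to conjugation, whose square is inner. Writing $\sim$ for conjugacy, we have
\begin{equation}\label{swap}
\iota_*\alpha\sim\gamma,\qquad\iota_*\beta\sim\beta.
\end{equation}

\subsection{The Deligne--Mostow structure}
Give the points of $A$ weight $1/6$ and the points of $B$ weight $1/2$. The total weight is $2$. A configuration is stable if every set of coinciding points has total weight less than $1$. Let $Q$ be the space of stable configurations modulo $\PGL_2(\C)$ and $\Sigma$. It is open in the corresponding projective GIT quotient. The divisors of $Q$ outside $U$ are the closures of $E_\alpha$ and $E_\beta$. The configurations in $E_\gamma$ are strictly semistable, so they map to the complement of $Q$ in the GIT quotient.

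Let $f$ and $h$ be cubic polynomials with zero sets $A$ and $B$, and let $Y$ be the smooth projective model of the curve
$$y^6=f(x)h(x)^3.$$
For a suitable primitive character of the covering group $\Z/6$, the corresponding eigenspace in $H^1(Y,\C)$ has dimension four, and its $(1,0)$-part is a line. This line is a point of the ball $\B^3$ defined by the intersection form. The projection of $H^1(Y,\Z)$ to the eigenspace is a hermitian lattice $\Lambda$ of rank four over $\Z[e^{2\pi i/3}]$. Let
$$\rho\colon\pi_1(U)\longrightarrow\PU(3,1)$$
be the projective monodromy, and let $\Delta$ be its image. Every element of $\Delta$ is represented by an isometry of $\Lambda$.

We use the theorem of Deligne and Mostow \cite{DM,Mos}; see \cite{Thu} and \cite[\S3]{Loo} for the version with all symmetries of the weights divided out. Its hypothesis is that, whenever two weights satisfy $\mu_i+\mu_j<1$, the number $(1-\mu_i-\mu_j)^{-1}$ is an integer, or a half-integer if $\mu_i=\mu_j$. In our case
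$$\Big(1-\frac16-\frac16\Big)^{-1}=\frac32,\qquad\Big(1-\frac16-\frac12\Big)^{-1}=3.$$
The theorem then gives the following.
\begin{enumerate}[label=(\roman*)]
\item The group $\Delta$ is a lattice, and the period map is an isomorphism of varieties $Q\cong\Delta\backslash\B^3$.
\item The projection $\B^3\to Q$ is unramified over $U$, and has ramification index $3$ over both $E_\alpha$ and $E_\beta$.
\end{enumerate}
The lattice $\Delta$ is arithmetic, since it preserves $\Lambda$.

The kernel of $\rho$ is the fundamental group of the preimage of $U$ in $\B^3$. As the ball is simply connected, this group is generated by meridians of the removed divisors. Thus (ii) implies that
\begin{equation}\label{kernel}
\ker\rho\ \text{ is the normal closure of $\alpha^3$ and $\beta^3$ in $\pi_1(U)$.}
\end{equation}

Let $\Delta(3)\subset\Delta$ consist of the elements represented by an isometry of $\Lambda$ which acts trivially on $\Lambda/3\Lambda$. It is a normal subgroup of finite index.

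\begin{Lemma}\label{level}
The group $\Delta(3)$ is neat and contains $\rho(\gamma)^3$.
\end{Lemma}

\begin{proof}
The eigenvalues of an isometry which is trivial modulo $3$ are algebraic units congruent to $1$ modulo $3$. So is every element of the group they generate. A root of unity $\xi\neq1$ does not satisfy this congruence, because all conjugates of $(\xi-1)/3$ have absolute value less than $1$. This proves neatness.

The loop $\gamma$ is obtained by fixing a general $f$, taking $h=(x^2-s)(x-1)$, and letting $s$ go once around a small circle centered at $0$. The curve $Y$ is the double cover $y^2=v\,h(x)$ of the curve $v^3=f(x)$. At $s=0$ it acquires three nodes over $x=0$, each with local equation $w^2=x^2-s$, and no other singularity. Hence the monodromy $T$ on $H^1(Y,\Z)$ is the product of the Dehn twists along three disjoint circles. The Picard--Lefschetz formula gives $(T-1)^2=0$. Therefore $T^3=1+3(T-1)$, which acts trivially on $\Lambda/3\Lambda$.
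\end{proof}

\begin{proof}[Proof of Theorem \ref{Ex}]
Put
$$N_0=\rho^{-1}\big(\Delta(3)\big),\qquad N=N_0\cap\iota_*^{-1}(N_0).$$
Then $N$ is a normal subgroup of finite index in $\pi_1(U)$. Since $\iota_*^2$ is inner, $\iota_*N=N$. By \eqref{kernel} and Lemma \ref{level}, the group $N_0$ contains $\alpha^3$, $\beta^3$ and $\gamma^3$. By \eqref{swap}, the group $N$ contains $\alpha^3$ and $\beta^3$, and so it contains $\ker\rho$.

Let $\Gamma=\rho(N)$. This is a subgroup of finite index in $\Delta(3)$, so it is a neat arithmetic lattice. Let $X=\Gamma\backslash\B^3$, and let $p\colon X\to Q$ be the projection. Since $N=\rho^{-1}(\Gamma)$, the finite \'etale cover $p^{-1}(U)\to U$ is the one attached to $N$. As $N$ is invariant under $\iota_*$, the involution $\iota$ lifts to an automorphism $\varphi$ of the variety $p^{-1}(U)$. Thus $\varphi$ is a birational self-map of $X$.

Take points $x_k\in p^{-1}(U)$ converging in $X$ to a point over $E_\alpha$. The configurations $p(\varphi(x_k))=\iota(p(x_k))$ tend to a configuration in $E_\gamma$, so they have no limit in $Q$. Hence $\varphi(x_k)$ has no limit in $X$. In other words, $\varphi$ sends the hypersurfaces over $E_\alpha$ to cusps, and it is not an automorphism of $X$. By Proposition \ref{extend}, the threefold $\Xb$ must contain a rational curve of canonical degree zero.
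\end{proof}

\section{Hyperbolicity of hypersurfaces}\label{sechyp}

In this section $\Gamma$ is an arbitrary torsion-free lattice, so $\Xb$ may have orbifold points. We first bound the loss caused by ramification at such a point.

\begin{Lemma}\label{arith}
Let $A\in\operatorname{U}(n-1)$ have order $r$ and preserve a lattice in $\C^{n-1}$. Write its eigenvalues as $e^{2\pi ib_j/r}$ with $0\le b_j<r$, and put
$$b=\sum_jb_j-\max_jb_j.$$
Then $r-b\le168$.
\end{Lemma}

\begin{proof}
Let $\phi$ and $\mu$ be the functions of Euler and M\"obius. For $k\ge1$ put
$$\ell(k)=\sum_{P}\big(\phi(P)-1\big),$$
where $P$ runs over the prime powers exactly dividing $k$. Since $\phi$ is multiplicative, $\ell(k)\le\phi(k)-1\le\phi(k)-\mu(k)$.

As a real linear map, $A$ has an integral characteristic polynomial. This polynomial is a product of cyclotomic polynomials $\Phi_k$, and $r$ is the least common multiple of their indices. A factor $\Phi_k$ contributes $\phi(k)-\mu(k)$ to the real trace of $1-A$. Hence
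$$\sum_j\Big(2-2\cos\frac{2\pi b_j}{r}\Big)\ge\ell(r).$$
The term with the largest $b_j$ is at most $4$. Each other term is at most $10\,b_j/r$, because $1-\cos t\le3t/4$ for $t\ge0$. So $b/r\ge(\ell(r)-4)/10$, and therefore
\begin{equation}\label{loss}
r-b\le r\cdot\min\Big\{1,\frac{14-\ell(r)}{10}\Big\}.
\end{equation}

We may now assume that $\ell(r)\le13$. The prime powers which can exactly divide $r$ are then the following:
$$
\begin{array}{c|cccccccccc}
P&2&4&8&16&3&9&5&7&11&13\\ \hline
\phi(P)-1&0&1&3&7&1&5&3&5&9&11
\end{array}
$$
Going through their products, and applying \eqref{loss}, we obtain these upper bounds:
$$
\begin{array}{c|cccc}
\ell(r)&\le8&9&10,\,11&12,\,13\\ \hline
r&120&210&420&840\\
r-b&120&105&168&168
\end{array}
$$
This proves the lemma.
\end{proof}

Next we construct the weight. As in \cite{BT} and \cite{Mem}, it is obtained by replacing the potential $-\log u$ on a horoball with a function that is linear in $u$ near the cusp.

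\begin{Lemma}\label{weight}
For $m\ge1099$ there is a continuous function $\psi$ on $X$ such that:
\begin{enumerate}[label=(\roman*)]
\item $i\del\delb\psi\ge-m\,\omega$ in the sense of currents;
\item $e^{\psi}=O(|q|^{336})$ as $q\to0$ at every cusp, locally uniformly in $\zeta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $u_0=0.51$. On the part $u\ge u_0$ of each $H_c$, put
$$\psi=m\Big(\log\frac{u}{u_0}-\frac{u}{u_0}+1\Big),$$
and put $\psi=0$ elsewhere. This is well defined by Lemma \ref{horoball}. On $H_c$, the function $-\log u+\psi/m$ equals $-\log u$ for $u\le u_0$, and equals the tangent line of $-\log u$ at $u_0$ for $u\ge u_0$. It is thus a convex increasing function of the plurisubharmonic function $-u$. This proves (i).

For bounded $\zeta$ we have $e^\psi=O\big(u^m|q|^{m/(2\pi u_0)}\big)$. Since $m/(2\pi u_0)>342$ and $u=O(-\log|q|)$, we get (ii).
\end{proof}

\begin{Proposition}\label{hyper}
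If $n\ge1100$, every irreducible algebraic hypersurface $V\subset X$ is of general type.
\end{Proposition}

\begin{proof}
Let $m=n-1$. Let $f\colon W\to\Xb$ be a projective resolution of the closure of $V$, and put $W^\circ=f^{-1}(X)$. In local coordinates on $W$, write
$$f^*(e^\psi\omega^m)=e^{\theta}\,d\lambda,$$
where $d\lambda$ is the Lebesgue measure. The functions $\theta$ are the local weights of a singular hermitian metric on $K_{W^\circ}$. Where $f$ is an immersion, \eqref{Ricci} and Lemma \ref{weight} give
\begin{equation}\label{curv}
i\del\delb\theta\ge(m+1)f^*\omega-mf^*\omega=f^*\omega.
\end{equation}
As $e^\theta$ is continuous on $W^\circ$, the weights are plurisubharmonic on all of $W^\circ$.

We claim that $\theta$ is bounded above near every point $w$ at which the set $f^{-1}(D)$ is a smooth hypersurface. Choose coordinates $(x_1,x')$ on a small polydisc around $w$, such that $f^{-1}(D)=\{x_1=0\}$. After a Heisenberg translation, $f(w)$ is the image of the point $(\zeta,q)=(0,0)$. A neighborhood of $f(w)$ is then $G\backslash\Omega$, where $G\subset\Lambda_c$ is the finite stabilizer of this point and $\Omega$ is a small invariant neighborhood of it. The elements of $G$ act linearly on $\zeta$. Since $\Gamma$ is torsion-free, $G$ acts freely on $\Omega\setminus\{q=0\}$.

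Let $g\in G$ be the monodromy of this covering around $x_1=0$. Let $r$ be its order, and let $A$ be its action on $\zeta$, which also has order $r$. After the substitution $x_1=y^r$, the map $f$ lifts to a bounded holomorphic map $F$ with values in $\Omega$. This map extends across $y=0$ and satisfies
$$F(e^{2\pi i/r}y,x')=g\,F(y,x').$$
Diagonalize $A$ by a unitary change of $\zeta$, and take $b_j$ and $b$ as in Lemma \ref{arith}. By equivariance, $F^*\zeta_j$ is divisible by $y^{b_j}$. Moreover, $F^*q$ is a unit times $y^a$ for some $a\ge1$. Hence $F^*(dq/q)$ and the forms $y^{-b_j}F^*d\zeta_j$ have at most logarithmic poles along $y=0$.

Let $\eta_1,\dots,\eta_n$ be the wedge products of all but one of the forms $d\zeta_1,\dots,d\zeta_{n-1},dq/q$. By the previous paragraph, each $F^*\eta_k$ is a holomorphic multiple of
$$y^b\,\frac{dy}{y}\wedge dx'=\frac{y^{b-r}}{r}\,dx_1\wedge dx',$$
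where $dx'=dx_2\wedge\dots\wedge dx_m$. On the other hand, on $\Omega$ we have
$$\omega=\frac{i}{u}\sum_jd\zeta_j\wedge d\bar\zeta_j+\frac{i}{u^2}\,\del u\wedge\delb u
\le C\Big(i\sum_jd\zeta_j\wedge d\bar\zeta_j+\frac{i\,dq\wedge d\bar q}{|q|^2}\Big).$$
So $F^*\omega^m$ is at most a constant times $\sum_k|F^*\eta_k\wedge F^*\bar\eta_k|$. Together with Lemma \ref{weight}, this gives
$$e^\theta=O\big(|y|^{336a+2b-2r}\big).$$
The exponent is non-negative by Lemma \ref{arith}, which proves the claim.

Thus the weights $\theta$ extend plurisubharmonically outside an analytic set of codimension at least two in $W$, and then across that set as well \cite{GR}. We have obtained a singular hermitian metric on $K_W$ with positive curvature current. By \eqref{curv}, this current dominates a K\"ahler form on a non-empty open set. A line bundle on a projective manifold with such a metric is big, by Boucksom's theorem \cite[Theorem 1.2]{Bou}.
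\end{proof}

\begin{proof}[Proof of Theorem \ref{Large}]
Consider a prime divisor $E$ on a smooth projective model of $X$ which dominates $\Xb$. We claim that $E$ is of general type if and only if it is the strict transform of a hypersurface of $X$.

One implication is Proposition \ref{hyper}. For the other, let $\Xb_1\to\Xb$ be the finite cover of \S\ref{toroidal}. If $E$ is the strict transform of a component of $D$, then it is dominated by an abelian variety, so it is not of general type. Suppose that the image of $E$ in $\Xb$ has codimension at least two. Extending its valuation to $\C(X_1)$, we see that $E$ is dominated by an exceptional divisor over the smooth variety $\Xb_1$. Such a divisor is ruled \cite[VI.1.2]{Kol} and has the same dimension as $E$. Hence $E$ is uniruled, and the claim follows.

By the claim, a birational map $\varphi\colon X\dashrightarrow X'$ induces a bijection between the hypersurfaces of $X$ and those of $X'$. It therefore restricts to an isomorphism between open subsets whose complements have codimension at least two. The preimages of these subsets in $\B^n$ are simply connected, so $\varphi$ lifts to a biholomorphism between them. The lift and its inverse are bounded, so they extend holomorphically to $\B^n$. By the maximum principle, the extensions take values in $\B^n$. Thus the lift lies in $\PU(n,1)$, and $\varphi$ is an isometry.
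\end{proof}

\end{document}
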